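\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\gcal}{\mathcal G}
\newcommand{\ncal}{\mathcal N}
\newcommand{\ocal}{\mathcal O}
\newcommand{\xcal}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Random zeros on all subvarieties of small genus]
{Equidistribution of random zeros on all subvarieties of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

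\begin{document}

\begin{abstract}
Let $Z$ be the common zero set of $k$ independent Gaussian sections of the
$N$-th power of a positive line bundle. We show that, with high probability,
$Z$ is equidistributed simultaneously on every subvariety whose degree $d$ and
sectional geometric genus $g$ satisfy $g/d=o(N)$. In particular this holds on
every subvariety of degree $o(N)$. The subvariety may be singular and may be
chosen after $Z$. The threshold is sharp. The relative discrepancy is bounded
by $(d+g)/(Nd)$ times a logarithmic factor, and for plane curves this is
optimal apart from that factor. For hypersurfaces we also prove
equidistribution along every entire curve, with relative error
$O(N^{-1}\log N)$.
\end{abstract}

\maketitle

\section{Introduction}

This article shows that a random zero set of high degree has neither holes nor
overcrowding on any subvariety of smaller complexity. Shiffman, Zelditch and
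Zrebiec \cite{SZZ} proved that holes and overcrowding are very unlikely on one
manifold, fixed in advance. Here the random equations are drawn first. One may
then look at them and search for a subvariety on which their solutions are
badly distributed. We determine how complicated such a subvariety has to be.

We begin with some notation; further background is in \S\ref{background}. Let
$(L,h)$ be a positive Hermitian line bundle over a compact connected complex
manifold $M$ of dimension $m$. We give $M$ the K\"ahler form
$\om=\frac i2\Theta_h$ and write $\al=\om/\pi$ for the Chern form. Fix
$1\le k\le m$. Let $s=(s_1,\dots,s_k)$ consist of independent sections of
$L^N$, each with the Gaussian law induced by the $L^2$ inner product, and let
$Z_s=\{s=0\}$.

Fix an embedding $M\subset\CP^\nu$ given by a power of $L$. For an irreducible
subvariety $V\subset M$ of dimension $n\ge1$, let $d(V)$ be its degree. Let
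$g(V)$ be its {\it sectional geometric genus}, the geometric genus of the curve
cut on $V$ by $n-1$ general hyperplanes. We put
$$\tau_N(V)=\min\left\{1,\ \frac{d(V)+g(V)}{N\,d(V)}\right\},\qquad
\theta_k(t)=t\left(\log\frac et\right)^{\frac{2k}{k+1}}.$$
Since $g\le(d-1)(d-2)/2$, we always have $1/N\le\tau_N(V)\le d(V)/N$.

When $\dim V=k$, we let $V\cdot Z_s$ denote the measure on $M$ that counts,
with multiplicity, the isolated zeros of $s$ on the normalization of $V$. If
$V\cap Z_s$ is finite, this is the usual intersection cycle.

\begin{theo}\label{main}
For every $\kappa>0$ there is a constant $C$ such that, for $N\gg0$, the
following holds with probability at least $1-N^{-\kappa}$. For every
irreducible subvariety $V\subset M$ of dimension $k$ and every
$\psi\in\ccal^2(M)$,
\begin{equation}\label{est}
\left|\frac1{N^k}\,(V\cdot Z_s,\psi)-\int_V\psi\,\al^k\right|
\le C\,\|\psi\|_{\ccal^2}\;d(V)\;\theta_k\big(\tau_N(V)\big).
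\end{equation}
\end{theo}

The volume of $V$ is a fixed multiple of $d(V)$, so $\theta_k(\tau_N(V))$ is a
relative error. It tends to zero when $g(V)/d(V)=o(N)$. No condition is placed
on the singularities of $V$ or on its position relative to $Z_s$, and its
degree is not bounded. For example, a random hypersurface is equidistributed
with relative error $O(N^{-1}\log N)$ on all rational and elliptic curves, of
all degrees, at once. In terms of holes and overcrowding we have:

\begin{cor}\label{holes}
Let $U'\Subset U$ be open subsets of $M$ and let $\delta,\kappa>0$. There is
$\ep>0$ such that, for $N\gg0$ and with probability at least $1-N^{-\kappa}$,
every irreducible $k$-dimensional $V$ with $g(V)\le\ep N d(V)$ satisfies
$$\frac{(V\cdot Z_s)(U)}{N^k}\ge\int_{V\cap U'}\al^k-\delta\,d(V),\qquad
\frac{(V\cdot Z_s)(U')}{N^k}\le\int_{V\cap U}\al^k+\delta\,d(V).$$
In particular this holds for all such $V$ of degree at most $\ep N$.
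\end{cor}

For $\ocal(1)\to\CP^m$ with the Fubini--Study metric, the $s_j$ are
$\operatorname{SU}(m+1)$ polynomials. Theorem \ref{main} then describes square
systems in which some equations are random and the others are arbitrary.

\begin{cor}\label{poly}
Let $s_1,\dots,s_k$, $k<m$, be independent $\operatorname{SU}(m+1)$
polynomials of degree $N\gg0$. With probability at least $1-N^{-\kappa}$ the
following holds. Let $q_1,\dots,q_{m-k}$ be any nonconstant homogeneous
polynomials of degrees at most $D\le N$ such that the system $s=q=0$ has
finitely many solutions in $\CP^m$. Then the mean of $\psi$ over the solutions
differs from its mean over the cycle $\{q=0\}$, with respect to Fubini--Study
volume, by at most $C\|\psi\|_{\ccal^2}\,\theta_k(D/N)$. Both means are taken
with multiplicities.
\end{cor}

The threshold $o(N)$ cannot be improved, and neither can the power of $\tau_N$
in \eqref{est}:

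\begin{prop}\label{sharp}
Let $M=\CP^m$ with the Fubini--Study metric, $k<m$ and $N\ge2$. There is $c>0$,
depending only on $m$, such that almost surely:
\begin{itemize}
\item[(i)] for some irreducible $k$-dimensional $V$ of degree $N$ and some
$\psi\ne0$, the left side of \eqref{est} is at least
$c\,\|\psi\|_{\ccal^2}\,d(V)$;
\item[(ii)] if $m=2$ and $1\le D\le N^2$, then for some irreducible curve $V$
with $\tau_N(V)\asymp N/(N+D)$ and some $\psi\neq0$, the left side of
\eqref{est} is at least $c\,\|\psi\|_{\ccal^2}\,d(V)\,\tau_N(V)$.
\end{itemize}
In both cases $V\cap Z_s$ is finite.
\end{prop}

Theorem \ref{main} extends to intersections of positive dimension, and hence
to their volumes.

\begin{theo}\label{higher}
On the event of Theorem \ref{main}, let $V$ be irreducible of dimension $n>k$
with $\dim V\cap Z_s=n-k$, and let $V\cdot Z_s$ be the intersection cycle.
Then for every $(n-k,n-k)$-form $\phi$ of class $\ccal^2$,
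$$\left|\frac1{N^k}\int_{V\cdot Z_s}\phi-\int_V\al^k\wedge\phi\right|
\le C\,\|\phi\|_{\ccal^2}\;d(V)\;\theta_k\big(\tau_N(V)\big).$$
\end{theo}

For hypersurfaces, the test curve need not be algebraic. Let $k=1$. For a
holomorphic map $f:\C\to M$ we introduce the weighted characteristic and
counting functions
$$T_f(t,\psi)=\int_1^t\frac{du}u\int_{|v|<u}f^*(\psi\al),\qquad
\ncal_f(t,\psi)=\int_1^t\frac{du}u\sum_{|v|<u,\ s(f(v))=0}\psi(f(v)),$$
where zeros are counted with multiplicity. We write $T_f(t)=T_f(t,1)$.

\begin{theo}\label{entire}
Let $k=1$ and $\kappa>0$. There is a constant $C$ such that, for $N\gg0$, the
following holds with probability at least $1-N^{-\kappa}$. Every nonconstant
holomorphic map $f:\C\to M$ satisfies $f(\C)\not\subset Z_s$ and
$$\big|\ncal_f(t,\psi)-N\,T_f(t,\psi)\big|\le
C\log N\;\|\psi\|_{\ccal^2}\,T_f(t)\qquad\forall\ \psi\in\ccal^2(M),$$
for all $t$ outside a set of finite logarithmic measure (depending on $f$ and
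$s$).
\end{theo}

Let us place these results among earlier ones. Equidistribution of random
zeros on a fixed manifold is due to Shiffman and Zelditch \cite{SZ}. Dinh and
Sibony \cite{DS} gave estimates in all codimensions, and \cite{SZZ} gave the
bound $\exp(-cN^{m+1})$ for deviations of a hypersurface. Such theorems can be
applied on a given subvariety, but the exceptional set of sections then depends
on it. A union bound over subvarieties does not give Theorem \ref{main}, since
already the rational plane curves form families of unbounded dimension. For one
fixed $V$ the earlier estimates are stronger than ours; the point here is the
uniformity.

Statements about all subvarieties of a general hypersurface are classical in
algebraic geometry. Clemens \cite{Cl} and Ein \cite{Ei} bounded their genus
from below, and Chen, Church and Zhao \cite{CCZ} proved lower bounds for the
degree in complete intersections. Those results say that a simple subvariety
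cannot lie in $Z_s$; ours say where it meets $Z_s$. Similarly, second main
theorems such as \cite{HVX,Sur} concern the total number of intersections with
an entire curve. This is the case $\psi=1$ of Theorem \ref{entire}, whose
purpose is to locate the intersections in $M$. Mohsen \cite{Mo} used
Donaldson's method to construct hypersurfaces containing no large holomorphic
discs. Random equations and sampling are used to exclude entire curves from
hypersurfaces in the recent preprint \cite{Kob}.

The proof takes place at a scale $r$ slightly larger than $1/\sqrt N$. In
\S\ref{s-regular} we call a point regular if every holomorphic graph of size
$r$ near it contains a sphere on which $|s|$ is bounded below. This condition
does not mention $V$. The almost independence of the values of $s$, taken from
\cite{SZZ}, shows that irregular points are rare. At the scale needed for the
sharp threshold we cannot rule them out. We show instead that no subvariety can
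put much of its volume near them, by combining Lelong's monotonicity with the
hierarchical decomposition of sparse sets used by G\'acs \cite{Ga}.

In \S\ref{s-flat} we prove that $V$ is a union of graphs of size $r$, apart
from a set of volume $O(r^2(d+g))$. This rests on the counting of inverse
branches by Briend and Duval \cite{BD} and Dujardin \cite{Du}, who obtained the
order $r^2$ for curves (see also \cite{dT}). We pass to higher dimension by the
method of Sibony and Wong \cite{SW}, as Dinh does in \cite{Di}. In
\S\ref{s-proofs} an integration by parts shows that the regular graphs carry at
least their share of zeros. B\'ezout's theorem leaves few zeros for the rest of
$V$, on which we never have to estimate $s$.

Two questions remain open. We do not know whether the logarithm in $\theta_k$
is needed. We also do not know the true probability that Corollary \ref{holes}
fails. For hypersurfaces in $\CP^m$ it cannot in general be smaller than
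$e^{-CN^2}$, by the lower bound of \cite{SZZ} for a hole on one line.

\section{Background}\label{background}

We write $dd^c=\frac i{2\pi}\partial\bar\partial$. Balls in $M$ are denoted by
$B(x,\rho)$, and $B_k(t)$ is the ball of radius $t$ about $0$ in $\C^k$. The
positive constants $C,c$ may change from line to line. They depend only on
$(M,L,h)$, the embedding, $k$ and $\kappa$. Test functions may be assumed real.

\subsection{Gaussian sections}
Each $s_j$ has the form $\sum_i c_iS^N_i$, where $\{S^N_i\}$ is an orthonormal
basis of $H^0(M,L^N)$ for $h^N$ and $\om^m/m!$, and the $c_i$ are independent
standard complex Gaussians. We use the normalized pointwise norm
$$|s|^2=(\pi/N)^m\sum_{j=1}^k|s_j|^2_{h^N}.$$
The covariance of $s_j$ is the Szeg\H o kernel $\Pi_N$. We need the following
known estimates (see \cite[\S2]{SZZ} and the references there), valid uniformly
for $N\gg0$:
\begin{equation}\label{szego}
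\begin{split}
(\pi/N)^m\,\Pi_N(x,x)&=1+O(N^{-1}),\\
(\pi/N)^m\,|\Pi_N(x,y)|&\le2e^{-N\dist(x,y)^2/2}+O(N^{-m-1}).
\end{split}
\end{equation}
The next lemma is the almost independence argument of \cite[\S3.2]{SZZ}.

\begin{lem}\label{small}
There is $a\ge1$ such that, for $N\gg0$, any points $y_1,\dots,y_n\in M$ at
mutual distances at least $a/\sqrt N$ satisfy
$$\Prob\{|s(y_i)|\le\eta\ \text{ for all }i\}\le(2\eta)^{2kn}
\qquad\forall\ \eta>0.$$
\end{lem}

\begin{proof}
We have $n=O(N^m)$, and at most $Cl^{2m}$ of the points lie within distance
$la/\sqrt N$ of a given one. Consider the covariance matrix of the values
$(\pi/N)^{m/2}s_1(y_i)$ in unit frames. By \eqref{szego}, if $a$ is large then
the moduli of the off-diagonal entries in each row add up to at most $1/2$. Its
eigenvalues are therefore at least $1/4$, and the joint density of these values
is at most $(4/\pi)^n$. The $k$ sections are independent.
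\end{proof}

\subsection{Local estimates}
For each $x\in M$ we fix holomorphic coordinates $z$ centered at $x$ in which
$\om$ is Euclidean at $x$. We also fix a holomorphic frame $e_x$ of $L$ with
$|e_x|_h^2=e^{-\phi_x}$ and $|\phi_x(z)|\le C|z|^2$. These can be chosen with
uniform bounds on balls of a fixed small radius $\rho_*$, where the Euclidean
and K\"ahler metrics are as close as we wish. The sub-mean value inequality and
Cauchy's estimates in the frame $e_y^{N}$ give
\begin{equation}\label{cauchy}
\begin{split}
|s(y)|^2&\le C\sum_j\int_{B(y,1/\sqrt N)}|s_j|^2_{h^N}\,d\vol,\\
\operatorname{Lip}_y|s|&\le C\sqrt N\sup_{B(y,1/\sqrt N)}|s|,
\end{split}
\end{equation}
where $\operatorname{Lip}_y$ is the local Lipschitz constant at $y$.

For a $k$-dimensional subvariety $V$, let $\mu_V$ be the measure $\al^k|_V$.
Lelong's monotonicity theorem \cite[Ch.~III]{De}, applied in these coordinates,
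gives
\begin{equation}\label{lelong}
\mu_V(B(x,\rho))\le C(\rho/\rho')^{2k}\mu_V(B(x,\rho')),\qquad
0<\rho\le\rho'\le\rho_*,
\end{equation}
with $C$ independent of $V$.

\subsection{Sheets and the flatness radius}\label{s-sheets}
An {\it $r$-sheet at $x$} is a map $\ga:B_k(4)\to M$ which has, in the
coordinates at $x$, the form
$$\ga(\zeta)=r\,W(\zeta,G(\zeta)),$$
where $W$ is a unitary matrix and $G:B_k(4)\to\C^{m-k}$ is holomorphic with
$|G|\le1$.

Let $f:X\to M$ be a holomorphic immersion of a $k$-dimensional complex
manifold. We give $X$ the induced metric, which need not be complete, and the
measure $\mu=f^*\al^k$. Its metric balls are denoted by $B_X(v,\rho)$. The {\it
flatness radius} $\varrho(v)$ is the supremum of those $\rho\le\rho_*$ for
which $B_X(v,\rho)$ is relatively compact in $X$ and the second fundamental
form of $f$ has norm at most $1/\rho$ on it. It is immediate from the
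definition that $\varrho$ is $1$-Lipschitz.

We use the standard fact that a bound on the second fundamental form is
equivalent to a local description as a graph with bounded second derivatives.
We need it in the following two forms.

\begin{itemize}
\item[(F1)] There is a constant $\Lambda\ge10$ with the following property.
Suppose that $\varrho(v)\ge\Lambda r$ and $\dist(f(v),x)\le r/10$. Then
$\mu(B_X(v,\rho))\asymp\rho^{2k}$ for $\rho\le5r$. Moreover there is an
$r$-sheet $\ga$ at $x$ which lifts to an embedding $\hat\ga:B_k(4)\to X$, whose
differential multiplies lengths by factors in $[0.9\,r,1.1\,r]$, and such that
$$B_X(v,r/4)\subset\hat\ga(B_k(1/2)),\qquad\hat\ga(B_k(1))\subset B_X(v,2r).$$
(One writes $X$ as a graph of slope $O(1/\Lambda)$ over the plane through the
origin parallel to $df(T_vX)$.)
\item[(F2)] Suppose that $\sigma:B_k(\rho)\to X$, $\rho\le\rho_*$, is a
holomorphic embedding with $C^{-1}|\xi|\le|d(f\sigma)\xi|\le C|\xi|$ for all
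tangent vectors $\xi$. Then $\varrho(\sigma(0))\ge c\rho$. (By Cauchy's
estimates, the second derivatives of $f\sigma$ are $O(1/\rho)$ on
$B_k(c\rho)$.)
\end{itemize}

\section{Regular points of a random section}\label{s-regular}

Let $A$ be an integer with $A_0\le A\le\log N$, where $A_0$ is a large
constant. We put
\begin{equation}\label{scales}
R=C_1A^k,\qquad r=R/\sqrt N,\qquad\eta=e^{-4kA},
\end{equation}
where $C_1\ge1$ is fixed in the next proof, before $A_0$. Note that $r\to0$ as
$N\to\infty$, uniformly in $A$. We say that $x\in M$ is {\it $A$-regular} for
$s$ if
\begin{itemize}
\item[(a)] $|s|\le e^A$ on $B(x,20r)$;
\item[(b)] for every $r$-sheet $\ga$ at $x$ there is $t\in[1,2]$ such that
$|s(\ga(\zeta))|\ge\eta$ whenever $|\zeta|=t$.
\end{itemize}

\subsection{The probability of irregular points}

\begin{lem}\label{rare}
For suitable $C_1$ and $A_0$, and $N\gg0$, any points $x_1,\dots,x_K$ at mutual
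distances at least $50r$ satisfy
$$\Prob\{\text{no }x_i\text{ is $A$-regular}\}\le\exp(-KA^{k+1}).$$
\end{lem}

\begin{proof}
At an irregular point either (a) fails, or (a) holds and (b) fails. We show
that, for any $K$, the probability that all $K$ points are of a given one of
these two types is at most $\exp(-3KA^{k+1})$. This suffices, because at least
half of the points have the same type, and there are at most $2^{K+1}$ choices
of a subset and a type.

Suppose that (a) fails at every $x_i$. Let $Q=\sum_j\int|s_j|^2_{h^N}\,d\vol$,
where the integral is over the union of the disjoint balls $B(x_i,21r)$. By
\eqref{cauchy}, $Q\ge cKe^{2A}$. Now $Q$ is a Hermitian form in the Gaussian
coefficients, with eigenvalues $\la_l\in[0,1]$, and its trace is at most
$CKR^{2m}$ by \eqref{szego}. Hence
$$\mathbf E\,e^{Q/2}=\prod_l(1-\la_l/2)^{-1}\le\exp(CKR^{2m}).$$
The probability in question is at most $\exp(K(CR^{2m}-ce^{2A}))$, which is
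small enough when $A_0$ is large.

Suppose now that (a) holds and (b) fails at $x$. Let $J=R/(4a)$, which will be
an integer, and let $t_j=1+j/J$ for $1\le j\le J$. There are a sheet
$\ga=rW(\zeta,G(\zeta))$ and points $\zeta_j$ with $|\zeta_j|=t_j$ and
$|s(\ga(\zeta_j))|<\eta$.

We discretize these data with precision $\ep=e^{-2A}\eta$. On
$\overline{B_k(2)}$, the homogeneous part of $G$ of degree $l$ is bounded by
$2^{-l}$. So $G$ is within $\ep$ of its Taylor polynomial of degree $CA$, which
lies in the ball of radius $2$ of a normed space of dimension at most $CA^k$.
Thus $(W,G)$ is within $2\ep$ of a member $(W',G')$, with $W'$ unitary, of a
fixed family of at most $\exp(C_2A^{k+1})$ pairs. Here $C_2$ is an integer
depending only on $m$ and $k$. Also $\zeta_j$ is within $\ep$ of a point
$\zeta_j'$ in a fixed subset of the sphere $\{|\zeta|=t_j\}$ of cardinality at
most $C\ep^{1-2k}$.

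Put $y_j=rW'(\zeta'_j,G'(\zeta'_j))\in B(x,4r)$. Then $y_j$ is within $C\ep r$
of $\ga(\zeta_j)$. We may assume $R\le e^A$, so (a) and \eqref{cauchy} give
$$|s(y_j)|\le\eta+C\sqrt N e^A\ep r\le C\eta.$$
The $y_j$ are at Euclidean distances at least $r/J=4a/\sqrt N$ from each other.

We do this at each $x_i$. For a fixed choice of all the discrete data, Lemma
\ref{small} applies to the resulting $KJ$ points. The probability that all the
$x_i$ are of the second type is therefore at most the $K$-th power of
$$e^{C_2A^{k+1}}\big(C\ep^{1-2k}\eta^{2k}\big)^J
=e^{C_2A^{k+1}}\big(Ce^{-2A}\big)^J\le e^{C_2A^{k+1}-AJ}.$$
We conclude by taking $C_1=4a(C_2+3)$, so that $J=(C_2+3)A^k$.
\end{proof}

\subsection{Subvarieties cannot concentrate near irregular points}

Fix a maximal subset $\xcal_A\subset M$ with mutual distances at least $r/10$.
Let $\bcal_A$ be the set of its points that are not $A$-regular, and let
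$\bcal_A^+$ be the $50r$-neighborhood of $\bcal_A$.

\begin{prop}\label{sparse}
Given $\kappa$, there are $q$ and $A_0$ such that, for $N\gg0$, the following
holds with probability at least $1-N^{-\kappa}$. For all integers
$A\in[A_0,\log N]$ and all $k$-dimensional subvarieties $V$,
\begin{equation}\label{badmass}
\mu_V(\bcal_A^+)\le C\,e^{-2A^{k+1}/q}\,d(V).
\end{equation}
Furthermore, $\bcal_A=\emptyset$ if $A^{k+1}>\frac q4\log N$.
\end{prop}

\begin{proof}
Let $q_0=6(2m+1)$ and $q=q_0+32(m+\kappa+2)$. It suffices to treat one value of
$A$, with failure probability $O(N^{-\kappa-2})$. Put $\la=\exp(A^{k+1}/q)$,
which is large if $A_0$ is large. The bound in Lemma \ref{rare} is $\la^{-qK}$.
If $\la>N^{1/4}$, then $\Prob\{\bcal_A\ne\emptyset\}\le CN^{m-q/4}$, as
required. So we assume that $\la\le N^{1/4}$.

Let $\rho_j=50r\la^{j^2}$. We define decreasing sets by $\bcal^0=\bcal_A$ and
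$$\bcal^{j+1}=\{x\in\bcal^j:\ 10\rho_j<\dist(x,y)\le\rho_{j+1}
\text{ for some }y\in\bcal^j\}.$$
Each $x\in\bcal^j$ has a {\it witness}: a set of $2^j$ points of $\bcal_A$,
within distance $2\rho_j$ of $x$ and at mutual distances at least $50r$. For
$j=0$ we take $\{x\}$. For $x\in\bcal^{j+1}$ we take the union of the witnesses
of $x$ and $y$ at level $j$, which are at least $6\rho_j$ apart.

Let $n_j$ be the maximum over $x\in\xcal_A$ of the number of sets that can
arise in this way. Counting the choices of $y$, we get $n_0=1$ and
$$n_{j+1}\le C(\rho_{j+1}/r)^{2m}n_j^2\le\la^{(2m+1)(j+1)^2}n_j^2.$$
Since $\sum_{l\ge1}l^22^{-l}=6$, it follows that $n_j\le\la^{q_02^j}$. By Lemma
\ref{rare},
$$\Prob\{\bcal^j\neq\emptyset\}\le CN^m\la^{-(q-q_0)2^j}.$$
Let $j_*$ be the least $j\ge1$ with $\la^{j^2}\ge N^{1/16}$. As $2^j\ge j^2/2$,
the set $\bcal^{j_*}$ is empty outside an event of probability
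$O(N^{-\kappa-2})$. Moreover $\la^{j_*^2}\le N^{1/4}$, because
$j^2\le4(j-1)^2$ for $j\ge2$. Hence $\rho_{j_*}\le50RN^{-1/4}\le\rho_*$.

Assume that $\bcal^{j_*}=\emptyset$. For $j<j_*$, choose a maximal subset $S_j$
of $\bcal^j\setminus\bcal^{j+1}$ with mutual distances greater than $10\rho_j$.
By the definition of $\bcal^{j+1}$, these distances are in fact greater than
$\rho_{j+1}$. So the balls $B(x,\rho_{j+1}/2)$, $x\in S_j$, are disjoint. The
balls $B(x,11\rho_j)$, $x\in S_j$, cover the $50r$-neighborhood of
$\bcal^j\setminus\bcal^{j+1}$. By \eqref{lelong},
$$\mu_V(\bcal_A^+)\le C\sum_{j<j_*}(\rho_j/\rho_{j+1})^{2}\,\mu_V(M)
\le C\la^{-2}d(V).\qedhere$$
\end{proof}

\section{Subvarieties of small genus are mostly flat}\label{s-flat}

This section is deterministic. Let $\mathbb G$ be the Grassmannian of
projective $k$-planes in $\CP^\nu$. By compactness, there are $c_0>0$ and
finitely many linear projections $\varpi:\CP^\nu\dashrightarrow\CP^k$ such that
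each $T\in\mathbb G$ is at distance more than $2c_0$ from the center of one of
them. We then say that this $\varpi$ is {\it adapted} to $T$. The family keeps
this property under small perturbations. If $T$ is at distance at least $c_0$
from the center, then $\varpi|_T$ is an isomorphism whose differential and
inverse differential are uniformly bounded.

We also recall the mean value inequality for holomorphic discs
\cite[Lemma 4.3.1]{MS}. It provides $\ep_0>0$ such that a holomorphic map from
a disc to $\mathbb G$ of area at most $\ep_0$ moves the plane by less than
$c_0$ on the concentric disc of half the radius.

\subsection{Algebraic subvarieties}

Let $V\subset M$ be irreducible of dimension $k$, with $d=d(V)$ and $g=g(V)$.
Let $f:\tilde V\to V$ be the normalization. Let $X\subset\tilde V$ be the
Zariski open set where $\tilde V$ is smooth and $f$ is an immersion.

\begin{prop}\label{flat}
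We have $\mu\{v\in X:\varrho(v)<\rho\}\le C\rho^2(d+g)$ for all $\rho>0$.
\end{prop}

\begin{proof}
We may assume that $\rho$ is small, and it is enough to bound the measure of
$\{\varrho<c\rho\}$. Perturb the projections so that they are general with
respect to $V$, and fix one of them. Then $p=\varpi\circ f:\tilde V\to\CP^k$ is
finite of degree $d$. Let $\gcal:X\to\mathbb G$ be the Gauss map, and let
$X_\varpi$ be the set of $v$ such that $\varpi$ is adapted to $\gcal(v)$. On
$X_\varpi$ we have $\mu\le Cp^*\vol$, where $\vol$ is Fubini--Study volume. So
it suffices to bound the $p^*\vol$-measure of
$X_\varpi\cap\{\varrho<c\rho\}$.

The singular set of $\tilde V$ has codimension at least $2$. By Bertini's
theorem, for a general line $\ell\subset\CP^k$ the curve $C_\ell=p^{-1}(\ell)$
lies in the smooth locus, meets $X$, and is smooth and irreducible of genus
$g$. (For $k=1$ it is $\tilde V$.) The map $C_\ell\to\ell$ has total
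ramification $2g-2+2d$. The Pl\"ucker coordinates of $\gcal$ are holomorphic
sections of $K_{\tilde V}\otimes f^*\ocal(k+1)$ on the smooth locus. By
adjunction, $\gcal$ extends to a map on $C_\ell$ of degree at most
$$2g-2-(k-1)d+(k+1)d=2g-2+2d.$$

For $y\in\ell$, let $\Delta\subset\ell$ be the disc of radius $\rho$ about $y$,
measured in unitary affine coordinates centered at $y$. For $v\in p^{-1}(y)$,
we call the pair $(v,\ell)$ {\it tame} if $\ell$ is general and $p$ has a
holomorphic section $\sigma:\Delta\to C_\ell$ with $\sigma(y)=v$ such that
$\gcal\circ\sigma$ has area at most $\ep_0$.

A component of $p^{-1}(\Delta)$ of degree $e\ge2$ has ramification at least
$e-1\ge e/2$. So for a general line, the number of $v\in p^{-1}(y)$ for which
$(v,\ell)$ is not tame is at most
$$2\,(\text{ramification over }\Delta)
+\ep_0^{-1}\,(\text{area of $\gcal$ on }p^{-1}(\Delta)).$$
The mean of this quantity over $y\in\ell$ is at most $C\rho^2(d+g)$. We
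integrate over $\ell$ and apply Fubini's theorem on the manifold of flags
$(y,\ell)$. This shows that for all $v$ outside a set of $p^*\vol$-measure
$C\rho^2(d+g)$, the pair $(v,\ell)$ is tame for at least half of the lines
$\ell$ through $p(v)$.

Let $v\in X_\varpi$ be such a point. We must show that $\varrho(v)\ge c\rho$.
In unitary affine coordinates centered at $p(v)$ and $f(v)$, the local inverse
of $p$ at $v$ defines a germ
$$F=f\circ p^{-1}:(\C^k,0)\to(\C^\nu,0).$$
On a tame line, $F$ is continued by $f\circ\sigma$. On the half disc the planes
$\gcal\circ\sigma$ stay at distance at least $c_0$ from the center of $\varpi$.
The derivative of $f\circ\sigma$ is tangent to these planes, and
$\varpi\circ f\circ\sigma$ is the identity. Therefore
\begin{equation}\label{slope}
|(f\circ\sigma)'|\le C\qquad\text{on the half disc},
\end{equation}
and so $|F|\le C\rho$ there.

Write $F=\sum F_j$ in homogeneous polynomials. By Cauchy's estimates,
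$|F_j|\le C\rho\,(2/\rho)^j$ on a subset $E$ of the unit sphere of normalized
measure at least $1/2$. If $P$ is a homogeneous polynomial of degree $j$ with
maximum modulus $1$ on the sphere, then the mean of $\log|P|$ is at least
$-Cj$, by the compactness of normalized quasi-plurisubharmonic functions on
$\CP^{k-1}$. Hence $\sup_E|P|\ge e^{-2Cj}$. Applying this to the components of
$F_j$, we find that $F$ converges on $B_k(c\rho)$ and is bounded there by
$C\rho$. After decreasing $c$, we have $|dF|\le C$ on this ball.

By the identity theorem, $F$ takes values in $V$ and $\varpi\circ F$ is the
identity. In particular $dF$ is bounded below. The map $F$ has rank $k$, so it
lifts to a map $\hat F:B_k(c\rho)\to\tilde V$ which extends the local inverse
of $p$ at $v$. Since $\hat F$ is injective and $\tilde V$ is normal of
dimension $k$, the map $\hat F$ is biholomorphic onto an open set. This set
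lies in $X$, and (F2) gives $\varrho(v)\ge c\rho$.
\end{proof}

\subsection{Entire curves}

Let $k=1$ and let $f:\C\to M$ be nonconstant. Let $X_u$ be the disc
$\{|v|<u\}$ with the critical points of $f$ removed, and let $\varrho_u$ be its
flatness radius.

\begin{prop}\label{flat2}
For each $\rho>0$, and all $t$ outside a set of finite logarithmic measure,
$$\int_1^t\mu\{v\in X_u:\varrho_u(v)<\rho\}\,\frac{du}u\le C\rho^2\,T_f(t).$$
The constant $C$ does not depend on $f$ or $\rho$.
\end{prop}

\begin{proof}
As before, we take $\rho$ small and bound the part of $\{\varrho_u<c\rho\}$
where a given $\varpi$ is adapted. We may assume that the meromorphic function
$p=\varpi\circ f$ is nonconstant. Let $S(u)$ be its mean covering number on
$\{|v|<u\}$, and let $l(u)$ be the spherical length of the image of
$\{|v|=u\}$. Let $a(u)$ be the area of the Gauss map on $\{|v|<u\}$.

Cover $\CP^1$ by discs of radius $\rho$ whose closed triples split into a
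bounded number of disjoint families. Let $\Delta_1,\dots,\Delta_n$ be one such
family of tripled discs. Ahlfors' covering theorems \cite[Ch.~5]{Ha} state that
the mean covering number of each $\Delta_j$ is $S+O(l)$, and that the total
number of islands over the $\Delta_j$ is at least $(n-2)S-O(l)$. Here the
implied constants depend on the discs. An island which is not univalent covers
its disc at least twice, so there are at least $(n-4)S-O(l)$ univalent islands.
On all but $a(u)/\ep_0$ of them the Gauss map has area at most $\ep_0$. The
part of $p^{-1}(\bigcup\Delta_j)$ in $\{|v|<u\}$ which lies outside these last
islands thus has spherical area at most $C\rho^2(S+a)+O(l)$.

If $v$ lies in one of these islands, over the original disc of radius $\rho$,
and $\varpi$ is adapted at $v$, then \eqref{slope} and (F2) give
$\varrho_u(v)\ge c\rho$. Summing over the families and the projections, we
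obtain
\begin{equation}\label{ahlfors}
\mu\{\varrho_u<c\rho\}\le\sum_\varpi\Big(C\rho^2\big(S(u)+a(u)\big)
+O(l(u))\Big).
\end{equation}

We integrate against $du/u$. The function $T_p(t)=\int_1^tS\,du/u$ is at most
$CT_f(t)+O(1)$. By the lemma on the logarithmic derivative, the characteristic
of the Gauss map of a curve in $\CP^\nu$ is at most $2+o(1)$ times that of the
curve, outside a set of finite measure. (For a rational curve this follows by
comparing degrees.) So $\int_1^ta\,du/u\le CT_f(t)$ outside such a set. Finally
$l(u)^2\le CuS'(u)$, and the Cauchy--Schwarz inequality gives
$$\int_1^tl(u)\,\frac{du}u\le C\left(T_p(t)\log\frac{S(t)}{S(1)}\right)^{1/2}.$$
Outside a set of finite logarithmic measure we have
$S(t)=tT_p'(t)\le T_p(t)^2$, so the right side is $o(T_f(t))$.
\end{proof}

\section{Proof of the main results}\label{s-proofs}

\subsection{An estimate on one sheet}

Let $\beta=dd^c|\zeta|^2$ on $\C^k$. The following inequality is of
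Chern--Levine--Nirenberg type. It requires a lower bound on one sphere only.

\begin{lem}\label{local}
Let $F:B_k(4)\to\C^k$ be holomorphic and let $w=\log|F|^2$. Suppose that
$H\ge1$, that $w\le H$, and that $w\ge-H$ on $\{|\zeta|=t\}$ for some
$t\in[1,2]$. Then $F$ has finitely many zeros in $B_k(t)$, and
$$\int_{B_k(t)}(|w|+H)\,(dd^cw)^j\wedge\beta^{k-j}\le CH^{j+1},\qquad
0\le j\le k-1.$$
\end{lem}

\begin{proof}
The zero set in $B_k(t)$ is compact and analytic, hence finite. For $0<\ep<1$
put $w_\ep=\log(|F|^2+\ep)\le2H$, and let $b=H(|\zeta|^2-t^2-2)$. Then
$b<w_\ep$ near $\{|\zeta|=t\}$, and $b>w_\ep$ for $|\zeta|\ge3$. The function
$\tilde w$ equal to $w_\ep$ on $B_k(t)$ and to $\max(w_\ep,b)$ elsewhere is
therefore continuous and plurisubharmonic on $B_k(4)$. The difference
$v=\tilde w-b$ has compact support, and $v\le8H$.

Let $T=dd^c\tilde w$, so that $dd^cv=T-H\beta$. All integrals below are over
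$B_k(4)$. By Stokes' theorem and induction,
$$\int T^j\wedge\beta^{k-j}=H^j\int\beta^k,\qquad0\le j\le k.$$
For $j\le k-1$, integration by parts gives
$$\left|\int v\,T^j\wedge\beta^{k-j}\right|
=\left|\int|\zeta|^2\,(T-H\beta)\wedge T^j\wedge\beta^{k-j-1}\right|
\le CH^{j+1}.$$
As $|v|\le16H-v$, the same bound holds for $\int|v|\,T^j\wedge\beta^{k-j}$. On
$B_k(t)$ we have $|w_\ep|\le|v|+6H$ and $T=dd^cw_\ep$. We let $\ep\to0$ and use
Fatou's lemma; for $j<k$ the currents $(dd^cw)^j$ have no mass at the zeros.
\end{proof}

\subsection{A lower bound for the number of zeros}

Let $f:X\to M$ be as in \S\ref{s-sheets}, with $\mu(X)<\infty$. Let $\delta_s$
be the measure on $X$ that counts the isolated zeros of $f^*s$ with
multiplicity. Fix $A$, let $r$ be given by \eqref{scales}, and put
$$E=\{\varrho<2\Lambda r\}\cup f^{-1}(\bcal_A^+).$$
We write $\psi$ also for $\psi\circ f$.

\begin{prop}\label{lower}
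For $N\gg0$, every $s$, and every $\psi\in\ccal^2(M)$ with $\psi\ge0$,
$$\frac1{N^k}\int_X\psi\,d\delta_s\ge\int_X\psi\,d\mu
-C\|\psi\|_{\ccal^2}\big(r^2\mu(X)+\mu(E)\big).$$
\end{prop}

\begin{proof}
Let $Y=\{v:\varrho(v)\ge\Lambda r,\ \dist(f(v),\bcal_A)>r\}$, so that
$X\setminus Y\subset E$. Choose a maximal family of points $v_i\in Y$ at mutual
distances at least $r/4$. The balls $B_X(v_i,r/8)$ are disjoint and have
measure at least $cr^{2k}$, so the family is finite. Choose $x_i\in\xcal_A$
within $r/10$ of $f(v_i)$. This point is $A$-regular. Let $\ga_i$ and
$\hat\ga_i$ be given by (F1), and put
$$\Gamma_i=\hat\ga_i(B_k(1)),\qquad\Omega=\bigcup_i\Gamma_i.$$
If $\Gamma_j$ meets $\Gamma_i$, then $B_X(v_j,r/8)\subset B_X(v_i,5r)$. By
(F1), each $\Gamma_i$ therefore meets a bounded number of the others.

We first estimate $s$ on one sheet. Let $F$ be the pullback by $\ga_i$ of
$(\pi/N)^{m/2}s/e_{x_i}^N$, and let $w=\log|F|^2$. Then
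$$\log|s\circ\ga_i|^2=w-N\phi_{x_i}\circ\ga_i,\qquad
|N\phi_{x_i}\circ\ga_i|\le CR^2,\qquad N\ga_i^*\al\le CR^2\beta.$$
Since $x_i$ is regular and $A\le R^2$, Lemma \ref{local} applies with
$H=CR^2$. In particular all zeros of $f^*s$ in $\Omega$ are isolated.

On $\Omega$ put $u=\log|f^*s|^2$ and $T=dd^cu+Nf^*\al$. Locally $T=dd^cw\ge0$.
The form
$$U=u\sum_{j=0}^{k-1}T^j\wedge(Nf^*\al)^{k-1-j}$$
is locally integrable. The Poincar\'e--Martinelli formula $T^k=\delta_s$ (see
\cite[Ch.~III]{De}) gives
\begin{equation}\label{PM}
dd^cU=\delta_s-N^k\mu\qquad\text{on }\Omega.
\end{equation}
By Lemma \ref{local}, any real $(1,1)$-form $\xi$ with
$-K\beta\le\hat\ga_i^*\xi\le K\beta$ on $B_k(1)$ satisfies
\begin{equation}\label{mass}
\int_{\Gamma_i}|U\wedge\xi|\le CKR^{2k}=CKN^kr^{2k}.
\end{equation}

Next we construct a cutoff function. Fix a smooth function $b\ge0$ with compact
support in $B_k(1)$, equal to $1$ on $B_k(1/2)$, and let
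$b_i=b\circ\hat\ga_i^{-1}$, extended by zero. Fix a smooth function
$\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(0)=0$ and $\vartheta=1$ on
$[1,\infty)$. Put $\chi=\vartheta(\sum b_i)$. Then $\chi$ has compact support
in $\Omega$ and equals $1$ on $Y$. By the bounded overlap, $|d\chi|\le C/r$ and
$|dd^c\chi|\le C/r^2$. Since $\psi\ge0$, \eqref{PM} gives
\begin{equation}\label{parts}
\int\psi\,d\delta_s\ge\int\chi\psi\,d\delta_s
=N^k\int\chi\psi\,d\mu+\int_\Omega U\wedge dd^c(\chi\psi).
\end{equation}
The first term on the right is at least
$N^k(\int\psi\,d\mu-\mu(E)\sup\psi)$.

For the second term we distinguish two kinds of sheets. If
$\Gamma_i\subset Y$, then $\chi=1$ on $\Gamma_i$, and \eqref{mass} applies to
$\xi=dd^c(\chi\psi)$ with $K=Cr^2\|\psi\|_{\ccal^2}$. There are at most
$Cr^{-2k}\mu(X)$ such sheets. On the other sheets, \eqref{mass} applies with
$K=C\|\psi\|_{\ccal^2}$. For these, $v_i$ is within $2r$ of a point outside
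$Y$. As $\varrho$ and $f$ are $1$-Lipschitz, we have $B_X(v_i,r/8)\subset E$.
So there are at most $Cr^{-2k}\mu(E)$ of them. Altogether
$$\int_\Omega|U\wedge dd^c(\chi\psi)|\le
CN^k\|\psi\|_{\ccal^2}\big(r^2\mu(X)+\mu(E)\big).\qedhere$$
\end{proof}

\subsection{Completion of the proofs}

Except in \S\ref{s-sharp}, we assume that $s$ lies in the event of Proposition
\ref{sparse}.

\subsubsection{Proof of Theorem \ref{main}}
Let $X\subset\tilde V$ be as in Proposition \ref{flat}, and let
$\tau=\tau_N(V)$. For $N\gg0$ the bundle $L^N$ is generated by its sections, so
a general $k$-tuple has exactly $N^k\int_V\al^k$ zeros on $\tilde V$. Isolated
zeros persist, with their multiplicities, under small perturbations of $s$.
This gives B\'ezout's inequality
\begin{equation}\label{bezout}
(V\cdot Z_s,1)\le N^k\int_V\al^k,
\end{equation}
which proves \eqref{est} when $\tau=1$.

Let $\tau<1$. Take the least integer $A\ge A_0$ with $e^{-2A^{k+1}/q}\le\tau$.
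Then $A\le C(\log(e/\tau))^{1/(k+1)}$. As $\tau\ge1/N$, we have $A\le\log N$
for $N\gg0$. By Proposition \ref{flat} and \eqref{badmass},
$$r^2\mu(X)+\mu(E)\le C\,\frac{R^2}N\,(d+g)+C\tau d\le CA^{2k}\tau d
\le C\,d\,\theta_k(\tau).$$
Let $\|\psi\|_{\ccal^2}\le1$. Proposition \ref{lower}, applied to the
nonnegative functions $1\pm\psi$, yields
$$\frac1{N^k}\,(V\cdot Z_s,1\pm\psi)\ge\int_V(1\pm\psi)\,\al^k
-C\,d\,\theta_k(\tau).$$
Together with \eqref{bezout}, this is \eqref{est}.\qed

\subsubsection{Proof of Corollaries \ref{holes} and \ref{poly}}
For Corollary \ref{holes}, apply \eqref{est} to a fixed smooth function $\psi$
with $\mathbf 1_{U'}\le\psi\le\mathbf 1_U$, and note that
$\tau_N(V)\le\ep+1/N$.

For Corollary \ref{poly}, suppose first that the $q_i$ are general. Then
$V=\{q=0\}$ is smooth and irreducible, and adjunction gives
$2g-2\le d\sum\deg q_i$. So $\tau_N(V)\le CD/N$, and \eqref{est} applies. Now
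let $q$ be any system for which $s=q=0$ has finitely many solutions. Then
$\{q=0\}$ has pure dimension $k$. Proper intersections vary continuously as
currents, so both means are continuous at $q$, and the estimate passes to the
limit.\qed

\subsubsection{Proof of Theorem \ref{higher}}
Let $\om_1,\dots,\om_{n-k}$ be normalized Fubini--Study forms on $\CP^\nu$,
associated with arbitrary Hermitian inner products. Each $\om_j$ is an average
of hyperplanes $H_j$. For almost all $(H_j)$, the section
$V'=V\cap H_1\cap\dots\cap H_{n-k}$ is reduced and irreducible of dimension
$k$, has the same $d$ and $g$ as $V$, and meets $Z_s$ in the zero-cycle
$(V\cdot Z_s)\cdot H_1\cdots H_{n-k}$. Averaging \eqref{est} over these $V'$
proves the theorem for $\phi=\psi\,\om_1\wedge\dots\wedge\om_{n-k}$.

At a given point, every positive $(1,1)$-form is the value of some
Fubini--Study form. So finitely many products
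$\om_1\wedge\dots\wedge\om_{n-k}$ span the $(n-k,n-k)$-forms at every point of
$M$. Any $\phi$ is a combination of these products, with coefficients of
$\ccal^2$ norm at most $C\|\phi\|_{\ccal^2}$.\qed

\subsubsection{Proof of Theorem \ref{entire}}
Take the least integer $A$ with $A^2>\frac q4\log N$. Then $\bcal_A=\emptyset$
and $Nr^2=R^2\le C\log N$. We apply Proposition \ref{lower} to $X_u$, integrate
against $du/u$, and use Proposition \ref{flat2} with $\rho=2\Lambda r$. For all
$\psi\ge0$ and all $t$ outside the exceptional set, we get
$$\ncal_f(t,\psi)\ge N\,T_f(t,\psi)-C\log N\,\|\psi\|_{\ccal^2}T_f(t),$$
where for the moment only isolated zeros are counted. For $\psi=1$ and $N\gg0$
the right side is positive. Hence $f^*s\not\equiv0$, and all its zeros are
isolated. The First Main Theorem gives $\ncal_f(t,1)\le NT_f(t)+O(1)$, and
$T_f(t)\to\infty$. We use this in place of \eqref{bezout} and conclude as
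before, with the functions $1\pm\psi$.\qed

\subsubsection{Proof of Proposition \ref{sharp}}\label{s-sharp}
Let $\psi_j=|z_j|^2/\|z\|^2$, so that $\sum\psi_j=1$.

(i) Let $\CP^{k+1}\subset\CP^m$ be the subspace with coordinates
$z_0,\dots,z_{k+1}$. Almost surely $V_0=\CP^{k+1}\cap\{s_1=0\}$ is smooth, and
each of these coordinates has finitely many zeros on the curve
$\CP^{k+1}\cap Z_s$. Choose $j$ with $\int_{V_0}\psi_j\al^k\ge N/(k+2)$. Let
$V=\CP^{k+1}\cap\{s_1+\ep z_j^N=0\}$, with $\ep\ne0$ small. Then $V$ is smooth
and irreducible of degree $N$, and $V\cap Z_s$ is a finite subset of
$\{z_j=0\}$. So $(V\cdot Z_s,\psi_j)=0$, while
$\int_V\psi_j\al^k\ge N/(k+3)$.

(ii) Almost surely $Z=Z_s$ is a smooth plane curve. Let $\{Q=0\}$ be an
irreducible nodal rational curve of degree $D$ which meets $Z$ transversally at
smooth points, and let $P$ be one of the intersection points. We use Severi's
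theorem \cite[\S4.7]{Se}. It says that the nodes of $\{sQ=0\}$ impose
independent conditions on forms of degree $N+D$. It also says that the nearby
curves which retain all the nodes other than $P$ form a smooth family, whose
tangent space consists of the forms vanishing at those nodes.

Let $q_0$ be such a form with $q_0(P)\ne0$. For a linear form $l$ and small
$\ep'\neq0$, put $q_1=Ql^N+\ep'q_0$. The family contains an arc of curves
$V=\{sQ+\ep q_1+O(\ep^2)=0\}$. For small $\ep\ne0$ only the node $P$ is
smoothed, so $V$ is irreducible, with
$$d(V)=N+D,\qquad g(V)=\tfrac12(N-1)(N-2).$$
Thus $d(V)\tau_N(V)\asymp N$. Let $\ep\to0$ and then $\ep'\to0$. The measure
$V\cdot Z$ tends to $Z\cdot\{Q=0\}+N\,Z\cdot\{l=0\}$, while the limit of
$\mu_V$ does not depend on $l$.

Choose $j$ with $\int_Z\psi_j\al\ge N/3$. The number $(Z\cdot\{l=0\},\psi_j)$
vanishes for $l=z_j$. By Crofton's formula it is at least $N/3$ for some other
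$l$. For one of these two choices of $l$, and small $\ep'$ and $\ep$, the left
side of \eqref{est} with $\psi=\psi_j$ is therefore at least $N/7$.\qed

\end{document}
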